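# Texture analysis of quark mass matrices for any number of generations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triangular-basis analysis of quark textures is extended from three generations to any number $n$. A counting rule, applied row by row, decides whether a hierarchical triangular pattern is a choice of basis or forces a CKM minor to be small. The number of minimal-parameter pairs is a product of Catalan numbers, and their entries are masses times ratios of CKM minors. The same rule classifies all hierarchical hermitian textures without fill-in and gives their predictions in closed form. The largest number of hermitian zeros that imposes no relation among masses and mixings is $(n-1)(n+2)/2$.

## 1. The triangular basis for $n$ generations

Texture zeros have long been used to tie quark mixing to quark masses [1], and any such study must separate the zeros that carry physics from those that only fix a basis. Kuo, Mansour and Wu [2,3] did this for hierarchical matrices by listing ten upper triangular pairs with the minimal number of parameters. From this list they read off the predictions of the five hermitian patterns of Ramond, Roberts and Ross (RRR) [4]. Later work surveyed general textures numerically [5], identified the nine-zero weak bases [6], and related their phases to the unitarity triangle [7]. These classifications are all for three generations and proceed case by case. We replace them, in the hierarchical triangular setting, by one rule valid for every $n$, and then apply it to hermitian matrices.

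For $f=U,D$, let $\Gamma^f$ denote either $M^fM^{f\dagger}$ or a hermitian mass matrix $Y^f$. Its eigenvalues $\mu^f_k$, ordered by modulus, are respectively the squared masses or the signed masses $\tilde m^f_k=\pm m^f_k$. In a general weak basis,

$$\Gamma^U=W\mu^UW^\dagger,\qquad \Gamma^D=WV\mu^DV^\dagger W^\dagger ,$$

where $V$ is the CKM matrix and $W$ is unitary.

The mixing hierarchy is described by positive Froggatt–Nielsen weights [8], $X={\rm diag}(x_1,\dots,x_n)$. For the known quarks, $x=(\lambda^3,\lambda^2,1)$ with $\lambda=|V_{us}|$. The small parameters are

$$s_k=x_k^2/x_{k+1}^2,\qquad t^f_k=\mu^f_k/\mu^f_{k+1},\qquad \delta=\max(s_k,|t^f_k|).$$

We write $G[R,C]$ for the submatrix with rows $R$ and columns $C$, and set $J_j=\{j,\dots,n\}$. "Unipotent" means upper triangular with unit diagonal. If all the trailing minors $d_j=\det G[J_j,J_j]$ are nonzero, then $G$ factors uniquely as (unipotent)(diagonal)(transposed unipotent). With $d_{n+1}=1$, the first two factors have entries

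$$\det G[\{i\}\cup J_{j+1},J_j]/d_j\quad(i<j),\qquad d_j/d_{j+1}, \tag{1}$$

and the third is given by the transposed formula.

For unipotent $A$, let $\Omega(A)$ be the unitary matrix obtained by orthonormalizing the columns of $XAX^{-1}$ from last to first. Up to column phases, every unitary matrix with nonzero trailing minors has this form for exactly one $A$. The column phases of $V$ drop out, and those of $W$ only rephase the basis. We may therefore put

$$V=\Omega(Z),\qquad W=\Omega(A).$$

The mixing is *hierarchical* if $Z$ stays bounded as $\delta\to0$, and the basis is *natural* if $A$ does. This is the usual requirement [9] that $V_{ij}$ and $W_{ij}$ be $O(x_i/x_j)$ for $i<j$. Indeed, that requirement drives the trailing minors to unit modulus, so Eq. (1) bounds $Z$ and $A$. The converse follows from the lemma below.

**Lemma.** *Write $\Gamma^f=(XA^fX^{-1})\,\Delta^f\,(XA^fX^{-1})^\dagger$, with $A^f$ unipotent and $\Delta^f$ diagonal. Near $s=t=0$, the quantities $A^f$, $\Delta^f_k/\mu^f_k$ and $X^{-1}VX$ are real-analytic in $(A,Z,s,t)$. Uniformly for bounded $A$ and $Z$,*

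$$A^U=A+O(\delta),\qquad A^D=AZ+O(\delta),\qquad \Delta^f_k=\mu^f_k\,[1+O(\delta)],\qquad X^{-1}VX=Z+O(\delta). \tag{2}$$

*Proof.* We have $\Omega(A)=XAX^{-1}L$, with $L$ lower triangular and of positive diagonal. Unitarity gives

$$(X^{-2}A^\dagger X^2)\,A=(X^{-1}L^{\dagger-1}X)\,(X^{-1}L^{-1}X).$$

The left side is polynomial in $A$, $A^*$ and $s$, and equals $A$ at $s=0$. The right side is an upper times a lower triangular matrix, both with the same positive diagonal. By Eq. (1), $X^{-1}LX$ is analytic and equals $1$ at $s=0$. Hence $X^{-1}\Omega(A)X$ is analytic and equals $A$ there.

Next, $X^{-1}\Gamma^fX=Q\mu^fQ^{-1}$, with $Q=X^{-1}WX$ for $f=U$ and $Q=X^{-1}WVX$ for $f=D$. The Cauchy–Binet formula gives

$$\det(Q\mu Q^{-1})[I,J_j]=\sum_S\det Q[I,S]\;\mu_S\;\det Q^{-1}[S,J_j],\qquad \mu_S=\prod_{k\in S}\mu_k .$$

Each ratio $\mu_S/\mu_{J_j}$ is a monomial in $t$, which is constant only for $S=J_j$. After division by $\mu_{J_j}$, the minor is thus analytic. At $s=t=0$, where $Q$ is the unipotent matrix $A$ or $AZ$, it equals $\det Q[I,J_j]$. Equation (1) now gives Eq. (2). ∎

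For $\Gamma^f=M^fM^{f\dagger}$, the upper triangular form [2,10] of the mass matrix is $T^f=XA^fX^{-1}(\Delta^f)^{1/2}$, so its zeros are those of $A^f$. By Eq. (2), a change of natural basis acts at leading order linearly, and on each row separately. This is what makes the general problem solvable.

A *pattern* is a set of entries required to vanish, and the other entries are called *free*. Let $N_i(k)$ count the zeros of row $i$ in columns $i+1,\dots,k$, both matrices taken together. We call the pattern *admissible* if

$$N_i(k)\le k-i\qquad\text{for all } i<k . \tag{3}$$

Row $i$ is *saturated* if $N_i(n)=n-i$. An admissible pattern with every row saturated is *minimal*. For a given row $i$, let $R$ be the set of columns $j>i$ in which the $U$ entry is free, and $C$ the set in which the $D$ entry vanishes. In a saturated row $|R|=|C|$.

**Theorem 1.** *Consider triangular pairs with hierarchical mixing.*

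*(a) If a pattern is not admissible, realizing it in a natural basis forces a definite minor of $V$ to lie a factor $O(\delta)$ below its generic size.*

*(b) Every admissible pattern is contained in a minimal one. For a minimal pattern, none of the minors $\det Z[R,C]$ vanishes identically. If they are bounded away from zero and $\delta$ is small, there is a unique natural basis, up to rephasing, in which the zeros are exact. Its free entries are $T^f_{jj}=m^f_j[1+O(\delta)]$ and $T^f_{ij}=m^f_j[\theta^f_{ij}+O(\delta x_i/x_j)]$, with*

$$\theta^U_{ij}=-\big(V[i,C]\,V[R,C]^{-1}\big)_j,\qquad \theta^D_{ij}=V_{ij}-V[i,C]\,V[R,C]^{-1}\,V[R,j]. \tag{4}$$

*(c) The number of minimal patterns is*

$$\prod_{k=2}^n\frac1{k+1}\binom{2k}{k}=2,\ 10,\ 140,\ 5880,\ \dots\qquad(n=2,3,4,5,\dots). \tag{5}$$

In (b), $Z$ ranges over a compact set, the bound on $A$ is any sufficiently large constant, and the threshold for $\delta$ depends on both. By Cramer's rule, each $\theta^f_{ij}$ is a ratio of two CKM minors.

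*Proof.* Let $r_1<\dots<r_p$ and $c_1<\dots<c_p$ be the rows and columns of a minor of a generic unipotent $Z$. If $r_l\le c_l$ for all $l$, the minor is a nonzero polynomial, because distinct surviving permutations give distinct monomials. Also,

$$N_i(k)=k-i-|R\cap(i,k]|+|C\cap(i,k]| .$$

In a saturated row, Eq. (3) therefore says precisely that $r_l\le c_l$ for the elements of $R$ and $C$.

(a) In an offending row, take the least $k$ with $N_i(k)>k-i$. Then $N_i(k-1)=k-1-i$, and both entries in column $k$ vanish. Let $R_k$ and $C_k$ be the parts of $R$ and $C$ up to column $k$. Then $|C_k|=|R_k|+1$, and the $l$th element of $R_k$ is at most the $l$th element of $C_k$. So $\det Z[\{i\}\cup R_k,C_k]$ is a nonzero polynomial.

By Eq. (2), the zeros imply

$$A[i,\{i\}\cup R_k]\;Z[\{i\}\cup R_k,C_k]=O(\delta).$$

Multiplying by the adjugate and using $A_{ii}=1$ gives $\det Z[\{i\}\cup R_k,C_k]=O(\delta)$. The same then holds for this minor of $X^{-1}VX$.

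(b) In an unsaturated row, add a zero at a rightmost free position, say in column $k$. All later columns hold two zeros each. For $k'\ge k$ we therefore had $N_i(k')=N_i(n)-2(n-k')<k'-i$, and Eq. (3) survives. Repeating this step gives a minimal pattern.

For a minimal pattern at $s=t=0$, the conditions on row $i$ read

$$A_{ij}=0\quad(j>i,\ j\notin R),\qquad Z[i,C]+A[i,R]\,Z[R,C]=0 .$$

These linear systems are nonsingular, so they have a unique solution with invertible Jacobian. The lemma and the implicit function theorem continue it to an exact solution, analytic in $s$ and $t$. Bounded exact solutions can accumulate, as $\delta\to0$, only at the limiting solution, so there are no others. Solving the linear system, replacing $Z$ by $X^{-1}VX$ and restoring the weights gives Eq. (4).

(c) Read the $2(n-i)$ positions of row $i$ column by column, taking $U$ before $D$. Record an up step for a free entry and a down step for a zero. The row is admissible and saturated exactly when this path ends at height $0$ and never falls below $-1$. Adding an initial up step and a final down step gives a bijection with Dyck paths of length $2(n-i+1)$. These are counted by the Catalan numbers, and the rows are chosen independently. ∎

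The row condition is the one defining the Catalan matroid [11]. For $n=3$, Eq. (5) explains the ten pairs of Ref. [2] as $5\times2$. For example, $R=\{2\}$, $C=\{3\}$ gives their entries $T^U_{12}\simeq-m_cV_{ub}/V_{cb}$ and $T^D_{12}\simeq m_sV_{td}^*/V_{cb}$. For any $n$, Eq. (4) expresses the invariant phases of a minimal pair through CKM minors. This extends the three-generation correspondence with the unitarity triangle [2,7].

Some of the minimal patterns need no hierarchy at all. *The $2^{n(n-1)/2}$ patterns in which each position above the diagonal vanishes in exactly one matrix can be reached for arbitrary nonzero masses and arbitrary mixing.* To see this we borrow the topological argument of An and Đoković [12]. Under $W\to{\rm diag}(e^{i\phi_k})W$, the entry $T^f_{ij}$ is multiplied by $e^{i(\phi_i-\phi_j)}$. The prescribed entries, one for each $i<j$, thus form a tangent vector field on the flag manifold $U(1)^n\backslash U(n)$. Its Euler characteristic is $n!\ne0$, so the field has a zero.

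## 2. Zeros of hermitian matrices and their predictions

We now take $\Gamma^f=Y^f$. For $i\le j$ the lemma gives, exactly,

$$Y^f_{ij}=x_ix_j\sum_{k\ge j}A^f_{ik}\,\frac{\Delta^f_k}{x_k^2}\,A^{f*}_{jk}. \tag{6}$$

We discard patterns in which $Y^f_{ii},\dots,Y^f_{in}$ all vanish for some $i$, since they would give $\Delta^f_i=0$.

Following the language of sparse elimination [13], a pattern is *fill-free* if, in each matrix and for all $i<j<k$, the entry $(i,j)$ is free whenever $(i,k)$ and $(j,k)$ are. This covers all banded textures, the Fritzsch texture, and RRR patterns 1–4. The definitions of Sec. 1 apply to the off-diagonal zeros.

**Theorem 2.** *Consider a fill-free hermitian pattern with hierarchical mixing.*

*(a) Its off-diagonal zeros are governed by Theorem 1. If admissible, they can be reached in a natural basis for generic $Z$ and small $\delta$. Otherwise they suppress a minor of $V$.*

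*(b) In an admissible pattern, a zero $Y^f_{ii}=0$ in a saturated row predicts*

$$\tilde m^f_i\simeq-\sum_{j>i}\tilde m^f_j\,|\theta^f_{ij}|^2, \tag{7}$$

*with $\theta^f_{ij}$ given by Eq. (4) for free entries and zero otherwise. If $\det Z[R,C]$ is bounded away from zero, the errors are a factor $1+O(\delta)$ in each mass and $O(\delta x_i/x_j)$ in each free $\theta^f_{ij}$.*

*(c) An admissible pattern has no other leading-order relations. That is, let $\delta\to0$ at fixed $w^f_k=\tilde m^f_k/x_k^2$. The allowed data $(Z,w)$ then have real codimension $d$, the number of diagonal zeros in saturated rows. If $d=0$, the exact texture reproduces an open set of masses and mixings.*

*Proof.* (a) The off-diagonal zeros hold for $Y^f$ if and only if they hold for $A^f$. We use descending induction on the column. At a prescribed zero $(i,j)$ and for any $k>j$, one of $(i,k)$ and $(j,k)$ is also a prescribed zero. Only the term $k=j$ then survives in Eq. (6), and it is a nonzero multiple of $A^f_{ij}$. The proof of Theorem 1 used only the lemma, so it applies unchanged.

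(b) The zeros of a saturated row fix that row of $A$ up to $O(\delta)$, whatever happens in the other rows. Inserting it in Eq. (6) with $j=i$ gives Eq. (7).

(c) Let $z$, $\alpha$ and $b$ be the parts of row $i$ of $Z$, $A$ and $AZ$ to the right of the diagonal. Then $b=z+\alpha Z'$, where $Z'=Z[J_{i+1},J_{i+1}]$. In the limit, $\alpha$ is supported on $R$ and $b$ vanishes on $C$. The diagonal zeros, where present, read

$$w^U_i=-\sum_jw^U_j|\alpha_j|^2,\qquad w^D_i=-\sum_jw^D_j|b_j|^2 . \tag{8}$$

All solutions can be generated from the last row upward. One chooses $\alpha$ and $b$ freely on their supports, sets $z=b-\alpha Z'$, and chooses $w^f_i$ freely unless Eq. (8) fixes it. The row extends to a saturated admissible one, so $Z[R,C]$ has rank $|C|$ for generic $Z'$, and $z$ is unrestricted. At fixed $z$ there remain $n-i-N_i(n)$ complex parameters.

If the row is saturated, none remain. Each diagonal zero then fixes one $w^f_i$ in terms of $Z$ and the heavier masses, and so removes one dimension.

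Otherwise we may vary $\alpha\to\alpha+\zeta\beta$ and $b\to b+\zeta\gamma$, with $\zeta$ complex, $\beta\neq0$ and $\gamma=\beta Z'\ne0$. To first order, the two sums in Eq. (8) change by $2\,{\rm Re}(\zeta g_U)$ and $2\,{\rm Re}(\zeta g_D)$, where

$$g_U=\sum_jw^U_j\beta_j\alpha_j^*,\qquad g_D=\sum_jw^D_j\gamma_jb_j^* .$$

Since $\alpha$ and $b$ are independent and the $w_j^f$ are nonzero, $g_U/g_D$ is generically not real. The two sums vary independently, and no dimension is lost.

The Jacobian is block triangular in the rows, so the total codimension is $d$. If $d=0$, the derivative of the limiting equations with respect to $A$ is onto at a generic solution. The implicit function theorem then gives exact solutions for all nearby $(Z,w)$ and all small $s$. ∎

Patterns with fill-in can also be treated when every row has $n-i$ off-diagonal zeros. Put $\omega^f_k=w^f_{k+1}/w^f_k$, and assume that these ratios stay bounded for $k\ge2$. For the known quarks, $\omega^U_2\sim1$ and $\omega^D_2\sim\lambda^2$. After division by $x_i\Delta^f_j/x_j$, a zero of Eq. (6) becomes an equation analytic in $(A,Z,\omega,s,t)$. At $s=t=0$ it reads

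$$A^f_{ij}+\sum_{k>j}\omega^f_j\cdots\omega^f_{k-1}\,A^f_{ik}A^{f*}_{jk}=0,\qquad A^U=A,\quad A^D=AZ . \tag{9}$$

Once the later rows are known, these are $n-i$ linear equations for row $i$ of $A$. Wherever their determinants are bounded away from zero, the argument for Theorem 1(b) gives a unique natural basis. Each diagonal zero again yields Eq. (7), now with $\theta^f_{ij}=(x_i/x_j)A^f_{ij}$ taken from Eq. (9). These relations are independent, because row $i$ of the solution involves only masses with index above $i$.

Whether the determinants vanish identically can be read from the pattern. Let $P^f=A^fw^fA^{f\dagger}$ be the limiting texture. Adding $\beta_k$ times row $k$ of $A$ to row $i$ changes $P^f_{ij}$ by $\beta_kP^f_{kj}$. Up to factors $w^f_j$, the determinant for row $i$ is thus that of the square matrix with one column $(P^f_{kj})_{k>i}$ for each zero $(f,i,j)$ with $j>i$. Every pair $P^U,P^D$ with the given pattern and nonzero trailing minors occurs, as one sees by factoring it. Since $P_{kj}$ and $P_{kj}^*$ are algebraically independent, the determinant is generically nonzero exactly when this square matrix has a transversal of free entries.

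## 3. Hermitian mass matrices with many zeros

Theorem 2 gives predictive textures for every $n$. Choose a set $I\subset\{1,\dots,n-2\}$ and distinct indices $\pi(i)>i$ for $i\in I$. Above the diagonal, let $Y^U$ be free only at the positions $(i,\pi(i))$, and let $Y^D$ vanish only at the positions $(i,n)$, for $i\in I$. Finally set $Y^U_{ii}=Y^D_{ii}=0$ for $i\in I$.

This pattern is fill-free and minimal, with $R=\{\pi(i)\}$ and $C=\{n\}$ for $i\in I$. It has $n(n-1)/2+2|I|$ zeros and exactly $2|I|$ predictions:

$$\frac{m^U_i}{m^U_{\pi(i)}}\simeq\left|\frac{V_{in}}{V_{\pi(i)n}}\right|^2,\qquad \tilde m^D_i\simeq-\sum_{i<j<n}\tilde m^D_j\left|V_{ij}-\frac{V_{in}V_{\pi(i)j}}{V_{\pi(i)n}}\right|^2 . \tag{10}$$

For $n=3$, the choice $\pi(1)=2$ is RRR pattern 1, with $|V_{ub}/V_{cb}|^2\simeq m_u/m_c$ and $|V_{td}/V_{cb}|^2\simeq m_d/m_s$. The choice $\pi(1)=3$ is pattern 3, with $|V_{ub}|^2\simeq m_u/m_t$ and $|V_{us}|^2\simeq m_d/m_s$. Patterns 2 and 4 have the same saturated first row as pattern 1 and no diagonal zero in any other saturated row. Their predictions are therefore those of pattern 1.

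Pattern 5 has fill-in and provides a check on Eq. (9). Its off-diagonal zeros $Y^D_{23}$, $Y^D_{13}$ and $Y^U_{12}$ give

$$\theta^U_{23}=-V_{cb},\qquad \theta^U_{13}=-\frac{V_{ub}}{1+\kappa},\qquad \theta^U_{12}=\frac{\tilde m_t}{\tilde m_c}V_{cb}^*\,\theta^U_{13},\qquad \kappa=\frac{\tilde m_t}{\tilde m_c}|V_{cb}|^2 .$$

Then $Y^U_{11}=0$ implies $|V_{ub}|^2\simeq|1+\kappa|\,m_u/m_t$, which contains both branches found in Refs. [2,3].

At the opposite extreme, one may ask how many zeros a texture can have while imposing only inequalities.

**Theorem 3.** *A hermitian pair with more than $(n-1)(n+2)/2$ zeros, hierarchical or not, reproduces only a set of masses and mixings of measure zero. For every $n\ge2$, a natural texture with exactly this many zeros reproduces an open set.*

*Proof.* The upper bound is a parameter count of the kind used for $n=3$ in Ref. [14]. Let there be $N_o$ zeros above the diagonals and $N_d$ on them. If the free off-diagonal entries do not connect all generations, $V$ has vanishing elements. Otherwise $n-1$ phases can be removed, leaving $2n^2-2N_o-N_d-(n-1)$ real parameters. The $n^2+1$ observables are semialgebraic functions of these, so a set of positive measure requires $2N_o+N_d\le n(n-1)$. A vanishing trace would relate the masses, so $N_d\le2(n-1)$. Adding the two inequalities gives the bound.

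To attain it, take $Y^U$ tridiagonal, leave all off-diagonal entries of $Y^D$ free, and set $Y^U_{ii}=Y^D_{ii}=0$ for all $i<n$. There are $(n-1)(n-2)/2+2(n-1)=(n-1)(n+2)/2$ zeros. The pattern is fill-free and admissible, and no row $i<n$ is saturated. Theorem 2(c) therefore applies with $d=0$. ∎

The open set can be described explicitly. In the limit, row $i$ of $A$ has the single unknown $\alpha=A_{i,i+1}$. With $G=Zw^DZ^\dagger$, the two diagonal zeros require

$$|\alpha|^2=\rho_i^2\equiv-w^U_i/w^U_{i+1},\qquad G_{ii}+\rho_i^2G_{i+1,i+1}+2\,{\rm Re}(\alpha G_{i+1,i})=0 .$$

The up masses must alternate in sign, and there are two transversal solutions precisely when

$$|G_{ii}+\rho_i^2G_{i+1,i+1}|<2\rho_i\,|G_{i,i+1}| .$$

For $n=3$ and $i=2$ this is the Fritzsch triangle condition on $|V_{cb}|$, $\sqrt{m_c/m_t}$ and $\sqrt{m_s/m_b}$ [1], which the observed quarks violate. Theorem 3 concerns what zeros can accommodate, and does not assert a fit.

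## 4. Remarks on parallel textures

In a parallel pattern every $N_i(k)$ is even, so an admissible row holds at most $2\lfloor(n-i)/2\rfloor$ zeros. This number is reached by placing them in the last columns, which is also a fill-free choice. Among triangular or fill-free hermitian pairs, the largest number of parallel off-diagonal zeros that is only a choice of natural basis is therefore

$$2\left\lfloor\frac{(n-1)^2}{4}\right\rfloor=\frac{n(n-1)}2-\left\lfloor\frac n2\right\rfloor .$$

In particular, no minimal pair is parallel, for any $n\ge2$.

For $n=3$ the only admissible parallel zero is at $(1,3)$, and it saturates the first row. By Theorem 2(b), adding the $(1,1)$ zeros gives the predictions of RRR pattern 1, regardless of the second row. This recovers the observations of Refs. [3,15] on generalized Fritzsch textures.

For $n\ge4$ the situation changes. Two tridiagonal matrices have $N_1(4)=4$, which violates Eq. (3). In a natural basis they force

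$$V_{13}V_{24}-V_{14}V_{23}=O\!\left(\delta\,\frac{x_1x_2}{x_3x_4}\right),$$

even with no diagonal zeros. Pati [16] proved that every complex $4\times4$ matrix is unitarily similar to a tridiagonal one. Applied to $Y^U+iY^D$, this shows that for $n=4$ a common tridiagonal basis always exists. For generic hierarchical mixing, that basis cannot be natural.

The statements about natural bases are asymptotic in $\delta$, and we have not computed their constants. Hermitian patterns that have both fill-in and a row with other than $n-i$ off-diagonal zeros remain unclassified. For three generations our formulas reduce to the known relations, and we have not refitted these to current data.
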